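\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cM}{\mathcal M}
\newcommand{\hk}[1]{|\!|\!|#1|\!|\!|}

\title{The Arithmetic of Slopes and the $L_p$ Problem\\
for Hilbert Transforms along Odd Convex Curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
It has been known since 1983 that the Hilbert transform along an odd convex
plane curve is bounded on $L_2$ exactly when a doubling condition holds. We show
that no condition on the size of the curvature can play this role for any
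$p\neq2$. We construct one smooth odd convex curve such that, by an arbitrarily
small relative change of its second derivative, the range of boundedness can be
made equal to any prescribed self-dual interval. A similar instability holds for
the maximal function. The main ingredient is an $L_p$ estimate for sums of nearly
straight arcs whose slopes are lacunary in the $2$-adic sense, with no assumption
of lacunarity on the real line. We prove it with the Host--Kra structure theorem
and an approximation of nilflows by periodic ones.
\end{abstract}

\section{Introduction}\label{sec:intro}

A recurring question in the theory of singular integrals is how little curvature
is enough for boundedness. The model case, surveyed by E.~Stein and S.~Wainger
\cite{SW}, concerns the Hilbert transform and the maximal function along a plane
curve,
\[
 H_\gamma f(x,y)=\mathrm{pv}\int_\R f(x-t,y-\gamma(t))\,\frac{dt}t,\qquad
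 M_\gamma f(x,y)=\sup_{r>0}\frac1r\int_0^r|f(x-t,y-\gamma(t))|\,dt .
\]
Here $\gamma$ is even or odd, is convex on $(0,\infty)$, and satisfies
$\gamma(0)=\gamma'(0)=0$. It may be infinitely flat at the origin. We call an
increasing function $g$ \emph{doubling} if there is $C>1$ with $g(Ct)\ge2g(t)$
for all $t>0$.

For even curves the theory is complete. For each $1<p<\infty$, the operator
$H_\gamma$ is bounded on $L_p$ if and only if $\gamma'$ is doubling. This was
proved for $p=2$ by A.~Nagel, J.~Vance, S.~Wainger, and D.~Weinberg \cite{NVWW1},
and extended to the other exponents in \cite{CNVWW,Eight}.

For odd curves the relevant quantity is
\[
 h(t)=t\gamma'(t)-\gamma(t)=\int_0^ts\gamma''(s)\,ds .
\]
By \cite{NVWW1}, $H_\gamma$ is bounded on $L_2$ if and only if $h$ is doubling,
and by \cite{NVWW2} this condition also makes $M_\gamma$ bounded on $L_2$.
Finding the corresponding criterion for $p\ne2$ has remained an open problem.
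The doubling of $\gamma'$ is sufficient \cite{Eight}. A.~Carbery, M.~Christ,
J.~Vance, S.~Wainger, and D.~Watson \cite{CCVWW} proved that, for odd convex
$\gamma\in C^2$,
\begin{equation}\label{eq:CCVWW}
 \inf_{t>0}\frac{th'(t)}{h(t)}>0\quad\Longrightarrow\quad
 H_\gamma\text{ and }M_\gamma\text{ are bounded on }L_p\text{ for }1<p<\infty,
\end{equation}
and S.~Ziesler \cite{Zs} found a sufficient condition containing both. In the
other direction, the doubling of $h$ does not suffice for $p\neq2$ \cite{CCVWW}.
Further examples are due to M.~Christ \cite{Ch}, for maximal functions, and to
A.~Seeger, S.~Wainger, J.~Wright, and S.~Ziesler \cite{SWWZ}. The latter authors
prescribed the critical exponent for singular integrals along radial surfaces,
and also studied odd convex curves whose behavior depends on $p$.

The two doubling conditions and the hypothesis of \eqref{eq:CCVWW} are
\emph{size conditions}, meaning that they are unaffected when $\gamma''$ is
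multiplied by a function bounded above and below by positive constants. Our main
theorem shows that the problem has no answer of this kind, for any $p\ne2$.

Let $\mathcal C$ be the class of odd $\gamma\in C^\infty(\R)$ with $\gamma'(0)=0$
and $\gamma''>0$ on $(0,\infty)$. A nonempty interval $I\subset(1,\infty)$ is
\emph{self-dual} if it is invariant under $p\mapsto p'$. By duality and
interpolation, the set of $p\in(1,\infty)$ for which a convolution operator is
bounded is either empty or such an interval.

\begin{thm}\label{thm:main}
There is $\gamma_0\in\mathcal C$ with the following property. For every self-dual
interval $I$ and every $\varepsilon>0$, there is $\gamma\in\mathcal C$ with
\begin{equation}\label{eq:close}
 \sup_{t>0}\Big|\frac{\gamma''(t)}{\gamma_0''(t)}-1\Big|\le\varepsilon,\qquad
 \lim_{t\to0}\frac{\gamma''(t)}{\gamma_0''(t)}=1,
\end{equation}
such that, for $1<p<\infty$, the operator $H_\gamma$ is bounded on $L_p(\R^2)$ if
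and only if $p\in I$.
\end{thm}

Since $\gamma$, $\gamma'$, and $h$ are integrals of $\gamma''$ against positive
kernels, \eqref{eq:close} passes to all three of them. The two extreme cases also
separate the maximal functions.

\begin{thm}\label{thm:max}
For the same $\gamma_0$, the operator $H_{\gamma_0}$ is bounded only on $L_2$,
and $M_{\gamma_0}$ is unbounded on $L_p$ for $1<p<3/2$. For every $\varepsilon>0$
there is $\gamma\in\mathcal C$ satisfying \eqref{eq:close} for which $H_\gamma$
and $M_\gamma$ are both bounded on $L_p$ for all $1<p<\infty$.
\end{thm}

Straight pieces with slopes in arithmetic progression are a known source of
unboundedness \cite{CCVWW,Ch,SWWZ}. X.~Cen and X.~Wu \cite{CW} recently used
rational directions to the same effect for lacunary maximal operators on convex
boundaries. What is new here is the positive direction: boundedness is restored
by tilting the pieces slightly, while they stay just as long and just as flat.

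To state the estimate responsible for this, we need three definitions. Nonzero
rationals $s_1,\dots,s_n$ are \emph{$2$-adically separated} if their $2$-adic
valuations $v(s_k)$ are distinct; an example is $s_k=k+2^{-k}$. Given $A\ge1$,
slopes $s_k$, and scales $R_k\ge1$, complex measures $\mu_1,\dots,\mu_n$ on
$\R^2$ are \emph{adapted} if
\begin{equation}\label{eq:adapted}
\begin{gathered}
 \|\mu_k\|\le1,\qquad \mu_k(\R^2)=0,\qquad
 \operatorname{supp}\mu_k\subset B(0,AR_k),\\
 |\widehat\mu_k(\xi,\eta)|\le A\big(|\eta|+R_k|\xi+s_k\eta|\big)^{-1/2}.
\end{gathered}
\end{equation}
The last bound is that of a parabolic arc of slope $s_k$, length $R_k$, and
thickness $1$. Finally, a statement holds for \emph{rapidly increasing}
$R_1,\dots,R_n$ if it holds whenever each $R_k$ exceeds a threshold depending on
the given data and on $R_1,\dots,R_{k-1}$.

\begin{thm}\label{thm:positive}
For $1<p<\infty$ there is a constant $C_p$, depending only on $p$, with the
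following property. Let $A\ge1$ and let $s_1,\dots,s_n$ be $2$-adically
separated. Then, for rapidly increasing $R_1,\dots,R_n$, all adapted measures
satisfy
\[
 \Big\|\sum_{k=1}^n\mu_k*f\Big\|_{L_p}\le C_p\|f\|_{L_p}.
\]
\end{thm}

For slopes in arithmetic progression, by contrast, the norm can grow like
$n^{|1/2-1/p|}$, however widely the scales are separated; see
Section~\ref{sec:lower}.

\begin{rem}
Theorem~\ref{thm:main} rules out criteria expressed through the size of
$\gamma''$. We do not give an arithmetic criterion valid for all curves. Also,
the thresholds in Theorem~\ref{thm:positive} come from a compactness argument and
are not effective.
\end{rem}

\noindent\textbf{Idea of the Proof:} Suppose that each $g_k$ is constant along
lines of slope $s_k$ and has mean zero. We want to bound $\sum g_k$ by its square
function. On the torus, this follows from a $2$-adic version of the lacunary
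sector theorem of A.~Nagel, E.~Stein, and S.~Wainger \cite{NSW}. In the plane,
frequencies have no valuation, and functions such as $\cos c_k(y-s_kx)^2$ can
correlate without having any frequency in common. The Host--Kra theorem shows
that all such correlations come from nilflows. Because the slopes are rational,
these nilflows can be made periodic simultaneously, which returns us to the
torus. It then remains to bound a square function whose terms carry large shifts.
We reduce this to an $L_p(\ell_p)$ norm, which does not see the shifts.

\smallskip
\noindent\textbf{Plan of the Paper:} Section~\ref{sec:prelim} contains the
inequality on the torus, the facts we quote from ergodic theory, and two short
lemmas. Theorem~\ref{thm:positive} is proved in Section~\ref{sec:positive}. In
Section~\ref{sec:curves} we build the curves and prove Theorems~\ref{thm:main}
and~\ref{thm:max}.

\smallskip
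\noindent\textbf{Notation:} We write $z=(x,y)$, $\zeta=(\xi,\eta)$, and
$\widehat\mu(\zeta)=\int e^{-2\pi iz\cdot\zeta}\,d\mu(z)$. The spectrum of a
function is the support of its Fourier transform. For a sequence $g=\{g_k\}$ we
put $\|g\|_{L_p(\ell_r)}=\|(\sum_k|g_k|^r)^{1/r}\|_{L_p}$. The Hardy--Littlewood
maximal operator is $\cM$, and $\|t\|_\T$ is the distance from $t$ to $\Z$. We
set $\alpha(p)=|\frac12-\frac1p|$, so that for convolution operators
\begin{equation}\label{eq:monotone}
 \|T\|_{p\to p}\le\|T\|_{q\to q}\quad\text{if }\alpha(p)\le\alpha(q).
\end{equation}
The constants implicit in $\lesssim$ and $\sim$ depend only on the Lebesgue
exponents and on fixed cutoff functions. They never depend on $n$, $A$, or the
slopes.

\section{Preliminary Material}\label{sec:prelim}

In this section and the next, $s_1,\dots,s_n$ are $2$-adically separated unless
we say otherwise. We shall prove the inequality
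\begin{equation}\label{eq:RSF}
 \Big\|\sum_{k=1}^ng_k\Big\|_{L_q}\lesssim\|g\|_{L_q(\ell_2)}
\end{equation}
in several settings, each deduced from the one before.

\subsection{Littlewood--Paley Theory at the Prime 2}

\begin{lem}\label{lem:torus}
Let $1<q<\infty$. If each $g_k\in L_q(\T^2)$ has mean zero and is invariant under
the translations by $(t,s_kt)$, $t\in\R$, then \eqref{eq:RSF} holds.
\end{lem}

\begin{proof}
The frequencies of $g_k$ are points $(\xi,\eta)\in\Z^2\setminus\{0\}$ with
$\xi=-s_k\eta$. They satisfy $\xi\eta\ne0$ and $v(\xi)-v(\eta)=v(s_k)$.

On $\T$, the projection onto the frequencies divisible by $2^i$ is the
conditional expectation onto the $2^{-i}$-periodic functions. The projections
$\Delta_i$ onto $\{v(\xi)=i\}$ are therefore reverse martingale differences.
Burkholder's inequality \cite{Bu} in each variable and Khintchine's inequality
give
\[
 \|G\|_{L_q}\sim\|\{(\Delta_i\otimes\Delta_j)G\}_{i,j\ge0}\|_{L_q(\ell_2)}
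\]
whenever $G$ has no frequency on the axes. For each $(i,j)$, at most one of the
functions $(\Delta_i\otimes\Delta_j)g_k$ is nonzero. Hence
$\|\sum g_k\|_{L_q}\sim\|\sum\pm g_k\|_{L_q}$ for every choice of signs, and we
average over the signs.
\end{proof}

\subsection{Nilflows}

A \emph{nilflow} is a flow $g\Gamma\mapsto\exp(tZ)g\Gamma$ on $G/\Gamma$ with its
Haar measure, where $G$ is a nilpotent Lie group, $\Gamma$ is a discrete
cocompact subgroup, and $Z$ lies in the Lie algebra $\mathfrak g$. If the flow is
ergodic then $G/\Gamma$ is connected, so we may and do take $G$ connected and
simply connected. We use the following known results.

\begin{enumerate}
\item[(N1)] For an ergodic flow $S$ on a standard probability space, there are
seminorms on the bounded real functions with $\hk f_1=|\int f|$ and, for every
$c\ne0$,
\[
 \hk f_{d+1}^{2^{d+1}}=\lim_{N\to\infty}\frac1N\int_0^N
 \hk{f\cdot(f\circ S_{ct})}_d^{2^d}\,dt .
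\]
For each $d\ge1$ there is a factor $\cZ_{d-1}$, which is an inverse limit of
nilflows, such that $\hk f_d=0$ if and only if $\E(f|\cZ_{d-1})=0$. This is the
theorem of B.~Host and B.~Kra \cite{HK}, carried over to flows by T.~Ziegler
\cite{Zg}; see \cite[Sections 2.3--2.4 and Lemma 3.2]{Po}.

\item[(N2)] Let $U\subset G$ be a connected abelian subgroup, and let $\nu$ be an
ergodic $U$-invariant probability measure on $G/\Gamma$. Then $\nu$ is the Haar
measure on a compact orbit of a closed connected subgroup $H\supset U$ \cite{Ra}.
It is the only $U$-invariant probability measure on this orbit, because some
element of $U$ acts ergodically \cite{PS}, and ergodic translations of
nilmanifolds are uniquely ergodic \cite{Pa}.

\item[(N3)] The $\Q$-span of $\log\Gamma$ is a rational form of $\mathfrak g$. If
$Z$ is rational, then $\exp(jZ)\in\Gamma$ for some integer $j\ge1$. If $H$ is
closed and connected and $H\Gamma/\Gamma$ is compact, then its Lie algebra is a
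rational subspace. See \cite[Chapter 5]{CG}.
\end{enumerate}

\subsection{Matching Exponents and Orthogonality}

Shifting the terms of a square function generally costs a logarithm of the shift
\cite{Mu}, whereas it costs nothing in $L_q(\ell_q)$. A.~Haar \cite{Ha} used
H\"older's inequality to produce a norm with matching exponents, and so removed
the shifts from the square functions in a multilinear estimate. We need this
device in the following form.

\begin{lem}\label{lem:match}
Let $4\le q<\infty$, let $F$ be a finite sequence in $L_q$, and let $Y\ge0$. If
$\|F\|_{L_q(\ell_2)}\lesssim Y+\|F\|_{L_q(\ell_4)}$, then
$\|F\|_{L_q(\ell_2)}\lesssim Y+\|F\|_{L_q(\ell_q)}$.
\end{lem}

\begin{proof}
Define $\theta\in(0,1]$ by $\frac14=\frac{1-\theta}2+\frac\theta q$. By
H\"older's inequality,
$\|F\|_{L_q(\ell_4)}\le\|F\|_{L_q(\ell_2)}^{1-\theta}\|F\|_{L_q(\ell_q)}^\theta$.
Apply Young's inequality and absorb the first factor into the left side.
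\end{proof}

On $L_2$ no arithmetic is involved.

\begin{lem}\label{lem:L2}
Let $A\ge1$ and let $s_1,\dots,s_n$ be any distinct real numbers. For rapidly
increasing $R_k$, all adapted measures satisfy $\sum_k|\widehat\mu_k|\le3$.
\end{lem}

\begin{proof}
There is $c>0$, depending on the slopes, such that for each $\zeta$ we have
$|\xi+s_k\eta|\ge c|\zeta|$ for all but at most one $k$. For these $k$,
\[
 |\widehat\mu_k(\zeta)|\le A\min\{2\pi R_k|\zeta|,\,(cR_k|\zeta|)^{-1/2}\}.
\]
This is at most $1/n$ unless $R_k|\zeta|$ lies in a fixed compact subset of
$(0,\infty)$, which happens for at most one $k$. The two exceptional terms are
each at most $1$.
\end{proof}

\section{Proof of the Positive Result}\label{sec:positive}

We first carry \eqref{eq:RSF} from the torus to ergodic actions of $\R^2$, and
from there to functions with spectra in thin strips. We then allow strips of very
different widths and finish the proof of Theorem~\ref{thm:positive}. We may
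assume that $n\ge2$.

\subsection{Ergodic Actions}

\begin{prop}\label{prop:ergodic}
Let $S^1,\dots,S^n$ be continuous flows on Polish spaces $X_1,\dots,X_n$. Let
$\lambda$ be a Borel probability measure on $\prod X_k$ that is invariant and
ergodic under the action
\begin{equation}\label{eq:action}
 S_{(x,y)}=S^1_{y-s_1x}\times\dots\times S^n_{y-s_nx}
\end{equation}
of $\R^2$. Let $2\le q<\infty$. If each $g_k\in L_q(\lambda)$ is real, has mean
zero, and depends only on the $k$-th coordinate, then \eqref{eq:RSF} holds.
\end{prop}

\begin{proof}
\emph{Reduction to nilflows.} Each marginal of $\lambda$ is ergodic for the
corresponding flow. We claim that, for real functions $f_k$ on $X_k$ bounded by
$1$,
\begin{equation}\label{eq:vN}
 \Big|\int f_1\cdots f_d\,d\lambda\Big|\le\hk{f_1}_{d-1},\qquad2\le d\le n .
\end{equation}
This is the usual Cauchy--Schwarz argument. The flow $S_{(t,s_dt)}$ fixes the
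$d$-th coordinate and acts on $X_k$ as $S^k_{(s_d-s_k)t}$. For $d=2$, averaging
along it gives $\int f_1f_2=\int f_1\int f_2$. For $d>2$, put
$F=f_1\cdots f_{d-1}$. Since $f_d$ is invariant under this flow, we may replace
$F$ by its projection onto the invariant functions. The mean ergodic theorem and
the inductive hypothesis give
\begin{align*}
 \Big|\int Ff_d\,d\lambda\Big|^2
 &\le\lim_{N\to\infty}\frac1N\int_0^N\!\!\int F\cdot(F\circ S_{(t,s_dt)})\,d\lambda\,dt\\
 &\le\limsup_{N\to\infty}\frac1N\int_0^N
 \hk{f_1\cdot(f_1\circ S^1_{(s_d-s_1)t})}_{d-2}\,dt .
\end{align*}
By H\"older's inequality and (N1), this is at most $\hk{f_1}_{d-1}^2$, which
proves \eqref{eq:vN}.

Let $\cZ^k$ be the factor $\cZ_{n-2}$ of $X_k$, and let $\cZ$ be the
$\sigma$-algebra generated by $\cZ^1,\dots,\cZ^n$. The coordinates may be
permuted in \eqref{eq:vN}, so $\int\prod f_k=\int\prod\E(f_k|\cZ^k)$. Multiplying
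each $f_k$ by a bounded $\cZ^k$-measurable function, we obtain
\[
 \E\Big(\prod_kf_k\,\Big|\,\cZ\Big)=\prod_k\E(f_k|\cZ^k).
\]
Thus the coordinates are conditionally independent given $\cZ$, and
$\tilde g_k:=\E(g_k|\cZ^k)=\E(g_k|\cZ)$. Jensen's inequality and the
Marcinkiewicz--Zygmund inequality, applied conditionally on $\cZ$, yield
\[
 \|\tilde g\|_{L_q(\ell_2)}\le\|g\|_{L_q(\ell_2)},\qquad
 \Big\|\sum_k(g_k-\tilde g_k)\Big\|_{L_q}\lesssim\|g-\tilde g\|_{L_q(\ell_2)}.
\]
It is therefore enough to treat the $\tilde g_k$. By (N1) and approximation in
$L_q$, we may assume that each $S^k$ is a nilflow on $X_k=G_k/\Gamma_k$ with
generator $Z_k$, and that each $g_k$ is continuous.

\emph{Periodic approximation.} Put $G=\prod G_k$ and $\Gamma=\prod\Gamma_k$. For
$Y=(Y_k)_k\in\mathfrak g$, write $sY=(s_kY_k)_k$. With $Z=(Z_k)_k$, the map
$S_{(x,y)}$ is the translation by $\exp(yZ-x\,sZ)$. By (N2), $\lambda$ is the only
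invariant probability measure on a compact orbit of a closed connected group $H$,
whose Lie algebra $\mathfrak h$ contains $Z$ and $sZ$. After conjugating each
$\Gamma_k$, we may assume that this orbit is $H\Gamma/\Gamma$. Then $\mathfrak h$
is rational by (N3). Since the slopes are rational, so is the subspace
\[
 \mathfrak v=\{Y\in\mathfrak g:\ Y\in\mathfrak h\text{ and }sY\in\mathfrak h\}.
\]
As $Z\in\mathfrak v$, there are rational vectors $Z^j\in\mathfrak v$ converging
to $Z$. By (N3) and the rationality of the slopes, the map
\[
 \pi_j(x,y)=\exp(yZ^j-x\,sZ^j)\Gamma=\big(\exp((y-s_kx)Z^j_k)\Gamma_k\big)_k
\]
is periodic in $x$ and in $y$, with a common integer period. Its values lie in
$H\Gamma/\Gamma$. Let $\lambda_j$ be the image under $\pi_j$ of the normalized
Lebesgue measure on a period square.

The measure $\lambda_j$ is invariant under all the translations
$\exp(yZ^j-x\,sZ^j)$. Hence any weak limit point of the $\lambda_j$ is an
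$S$-invariant probability measure on $H\Gamma/\Gamma$, and so
$\lambda_j\to\lambda$ weakly. The function $g_k\circ\pi_j$ depends only on
$y-s_kx$. After rescaling, Lemma~\ref{lem:torus} gives \eqref{eq:RSF} in
$L_q(\lambda_j)$ for the functions $g_k-\int g_k\,d\lambda_j$. We let
$j\to\infty$.
\end{proof}

\begin{rem}
Periodic nilsequences with prescribed distribution along linear forms were
constructed by P.~Candela and O.~Sisask \cite{CS}, for counting problems in
cyclic groups.
\end{rem}

\subsection{Thin Strips}

\begin{lem}\label{lem:ridge}
Let $q\ge2$ be an even integer and let $A_0\ge1$. There is $N\geq1$, depending on
$q$, $A_0$, and the slopes, with the following property. If $W_1,\dots,W_n$ are
real Schwartz functions on $\R$ with
\begin{equation}\label{eq:bernstein}
 \|W_k\|_{L_q}+\|W_k''\|_{L_q}\le A_0\|W_k'\|_{L_q},
\end{equation}
then the functions $g_k(x,y)=W_k'(y-s_kx)$ satisfy \eqref{eq:RSF} on
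$\Sigma=[0,N]\times\R$, with a constant depending only on $q$.
\end{lem}

\begin{proof}
Let $C\ge1$ be the constant of Proposition~\ref{prop:ergodic}, and consider the
polynomial
\[
 \Phi(u)=\Big(\sum_ku_k\Big)^q-C^q\Big(\sum_ku_k^2\Big)^{q/2},\qquad u\in\R^n.
\]
Suppose that for every integer $N\geq 1$ some $W=(W_k)_k$ satisfying
\eqref{eq:bernstein} violates \eqref{eq:RSF} with the constant $2C$. Put
$E=\sum_k(|W_k|^q+|W_k'|^q+|W_k''|^q)$. Then
\[
 \int_\Sigma\Phi(g)>\sum_k\int_\Sigma g_k^q=N\sum_k\|W'_k\|_{L_q}^q
 \ge\frac N{1+A_0^q}\int_\R E .
\]
Let $B=2+\max|s_k|$ and $c=(2B(1+A_0^q))^{-1}$. There is $y_0$ such that
\[
 \int_{[0,N]\times[y_0,y_0+N]}\Phi(g)>cN\int_{|t-y_0|\le BN}E(t)\,dt,
\]
because this inequality holds after integration in $y_0$. The integral on the
right cannot vanish, for then $g$ would vanish on the square. Translating $W$ and
multiplying it by a constant, we may assume that $y_0=0$ and
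$\int_{|t|\le BN}E=N$.

Let each $X_k$ be $C^1(\R)$, with the topology of local uniform convergence of
functions and first derivatives, and let $S^k$ be the translation flow. Let
$\lambda_N$ be the distribution of $S_{(x,y)}W$, where $(x,y)$ is uniform on
$[0,N]^2$. For $\omega\in\prod X_k$ put $u_k(\omega)=\omega_k'(0)$. We have
arranged that
\[
 \int\Phi(u)\,d\lambda_N>c .
\]
The variable $y-s_kx$ has density at most $1/N$ and modulus at most $(B-1)N$. So
for $|t|\le N$, the $q$-th moments of $\omega_k(t)$, $\omega_k'(t)$, and
$\omega_k''(t)$ are at most $1$. The Sobolev space $W^{2,q}$ embeds compactly in
$C^1$ on each bounded interval, and therefore the $\lambda_N$ are tight. Pass to
a subsequence converging weakly to a probability measure $\lambda$. The squares
form a F\o lner sequence, so $\lambda$ is invariant under \eqref{eq:action}. By
Fatou's lemma, $\omega_k(0)$ and $u_k$ belong to $L_q(\lambda)$.

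We next pass to the limit in $\Phi$. For $k\ne l$, the pair
$(y-s_kx,\,y-s_lx)$ has density at most $|s_k-s_l|^{-1}N^{-2}$, whence
\[
 \int|u_k|^q|u_l|^q\,d\lambda_N\le|s_k-s_l|^{-1}.
\]
A monomial of degree $q$ involving at least two variables is bounded by
$\sum_{k\ne l}|u_k|^{q-1}|u_l|$. It is thus bounded in $L_{q'}(\lambda_N)$,
uniformly in $N$, and its integrals converge. The other monomials of $\Phi$ are
the $u_k^q$. They have the coefficient $1-C^q\le0$, so Fatou's lemma applies to
them in the direction we need. It follows that $\int\Phi(u)\,d\lambda\ge c$.

Choose an ergodic component $\lambda'$ of $\lambda$ with
$\int\Phi(u)\,d\lambda'>0$ and $\omega_k(0),u_k\in L_q(\lambda')$. By invariance,
\[
 \int u_k\,d\lambda'=\int\!\!\int_0^1\omega_k'(t)\,dt\,d\lambda'
 =\int(\omega_k(1)-\omega_k(0))\,d\lambda'=0 .
\]
This contradicts Proposition~\ref{prop:ergodic}.
\end{proof}

\begin{prop}\label{prop:strips}
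Let $q\ge2$ be an even integer and let $0<\rho<\rho'$. There is $r>0$, depending
on $q$, $\rho$, $\rho'$, and the slopes, such that \eqref{eq:RSF} holds on
$\R^2$, with a constant depending only on $q$, for all Schwartz functions $g_k$
with spectra in
\[
 \{\zeta:\ |\xi+s_k\eta|\le r,\ \rho\le|\zeta|\le\rho'\}.
\]
\end{prop}

\begin{proof}
These sets are symmetric, so we may assume that the $g_k$ are real. For all small
$r$, the coordinate $|\eta|$ is bounded above and below on them, uniformly in
$r$. By Bernstein's inequalities, for each $x_0$ we can write
$g_k(x_0,\cdot)=W_k'$, where $W_k$ is a Schwartz function satisfying
\eqref{eq:bernstein} with $A_0$ independent of $x_0$ and $r$. Take $N$ from
Lemma~\ref{lem:ridge}.

On $\R\times[0,N]\times\R$, with the measure $N^{-1}dx_0\,dx\,dy$, the functions
$g_k(x_0,y-s_kx)$ now satisfy \eqref{eq:RSF}. They differ from the functions
$g_k(x_0+x,y)$ in $L_q$ norm by at most
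\[
 N\|(\partial_x+s_k\partial_y)g_k\|_{L_q}\lesssim Nr\|g_k\|_{L_q}.
\]
If $r\le1/(nN)$, the sum of these errors is $O(\|g\|_{L_q(\ell_2)})$. This gives
\eqref{eq:RSF} for the functions $g_k(x_0+x,y)$, which is the assertion.
\end{proof}

\subsection{Choosing the Scales}

We turn to Theorem~\ref{thm:positive}. By \eqref{eq:monotone}, we may assume that
$p\ge8$ is a multiple of $4$. Fix a smooth even function $\varphi$ with
$1_{[-1,1]}\le\varphi\le1_{[-2,2]}$, and define Schwartz kernels $K_k$ by
\[
 \widehat K_k(\zeta)=\widehat\mu_k(\zeta)\,\varphi(\eta/\Lambda)\,
 \varphi(R_k(\xi+s_k\eta)/\Lambda).
\]
The measure $\mu_k-K_k$ has total variation $O(1)$, and its Fourier transform is
bounded by $A\Lambda^{-1/2}$. By interpolation, we can fix
$\Lambda=\Lambda(p,n,A)$ so that its convolution norm on $L_p$ is at most $1/n$.
It remains to bound $\sum g_k$, where $g_k=K_k*f$ and $f$ is a Schwartz function.
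Both $g_k$ and $|g_k|^2$ have spectrum in
\[
 V_k=\{\zeta:\ |\eta|\le4\Lambda,\ |\xi+s_k\eta|\le4\Lambda/R_k\}.
\]

Let $\rho_0$ be a power of $2$ such that $V_k\subset B(0,\rho_0)$ whenever
$R_k\ge1$. Let $c\in(0,1)$ be such that the parts of the lines $\xi+s_k\eta=0$
outside $B(0,1/2)$ are at mutual distance at least $2c$. We choose
$R_1,\rho_1,R_2,\dots,R_n,\rho_n$ in this order, with the $R_k$ increasing so
rapidly that Lemma~\ref{lem:L2} applies, and subject to two further rules.
\begin{enumerate}
\item[(a)] Given $R_1,\dots,R_j$, the number $\rho_j$ is a power of $2$ so small
that $\rho_j\le c\rho_{j-1}/4$, $AR_j\rho_j\le1/n$, and
\[
 \sum_{k\le j}|K_k(z)|\le\rho_j^{-1}|z|^{-3}
\]
for all $z$ and all adapted measures. This is possible because $K_k$ is the
convolution of a fixed Schwartz function with a measure of norm at most $1$
supported in $B(0,AR_k)$.
\item[(b)] Given $\rho_j$ with $j\geq 1$, the number $R_{j+1}$ is so large that
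$r=4\Lambda/R_{j+1}$ is admissible in Proposition~\ref{prop:strips} for
$(\rho,\rho')=(\rho_j,2\rho_{j-1})$ and $q\in\{p/2,p\}$. We also require that the
sets $V_k\cap\{|\zeta|\ge\rho_j\}$, $k>j$, be at mutual distance at least
$c\rho_j$.
\end{enumerate}

Put $\rho_{-1}=4\rho_0$ and $\rho_{n+1}=c\rho_n/4$. Let $P_j$ be the multiplier
with symbol $\varphi(|\zeta|/\rho_j)$, and let $D_j=P_{j-1}-P_j$. The operators
$\sum\pm D_j$ satisfy Mikhlin's condition uniformly. For $1<q<\infty$ we
therefore have the Littlewood--Paley inequality
\begin{equation}\label{eq:LP1}
 \|\{D_ju_k\}_{j,k}\|_{L_q(\ell_2)}\lesssim\|u\|_{L_q(\ell_2)}.
\end{equation}
If $X_j$ has spectrum in $\{c\rho_j\le|\zeta|\le4\rho_{j-1}\}$ for $1\le j\le n$,
then $X_j=(D_{j-1}+D_j+D_{j+1})X_j$, and duality gives
\begin{equation}\label{eq:LP2}
 \Big\|\sum_jX_j\Big\|_{L_q}\lesssim\|X\|_{L_q(\ell_2)}.
\end{equation}

\begin{lem}\label{lem:multi}
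Let $q\in\{p/2,p\}$. If each $u_k$ is a Schwartz function with spectrum in $V_k$,
then
\[
 \Big\|\sum_k(u_k-P_ku_k)\Big\|_{L_q}\lesssim\|u\|_{L_q(\ell_2)}.
\]
\end{lem}

\begin{proof}
Since $P_0u_k=u_k$, the sum equals $\sum_{j=1}^nD_ju_j+\sum_{j=1}^nF_j$, where
$F_j=\sum_{k>j}D_ju_k$. The first sum is controlled by \eqref{eq:LP2} and
\eqref{eq:LP1}. For the second, put $G_j=(\sum_{k>j}|D_ju_k|^2)^{1/2}$. By the
same two inequalities, it suffices to prove that
\[
 \|F\|_{L_q(\ell_2)}\lesssim\|G\|_{L_q(\ell_2)}.
\]
The function $X_j=|F_j|^2-G_j^2$ is a sum of terms $D_ju_k\overline{D_ju_l}$ with
$k\ne l$ and $k,l>j$. By (b), its spectrum lies in
$\{c\rho_j\le|\zeta|\le4\rho_{j-1}\}$. We apply \eqref{eq:LP2} in $L_{q/2}$ and
use $|X_j|\le|F_j|^2+G_j^2$ to get
\[
 \|F\|_{L_q(\ell_2)}^2\le\|G\|_{L_q(\ell_2)}^2+\Big\|\sum_jX_j\Big\|_{L_{q/2}}
 \lesssim\|G\|_{L_q(\ell_2)}^2+\|F\|_{L_q(\ell_4)}^2 .
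\]
By Lemma~\ref{lem:match}, we may replace $\ell_4$ by $\ell_q$. The bands can now
be treated one at a time. Indeed, (b) and Proposition~\ref{prop:strips} give
$\|F_j\|_{L_q}\lesssim\|G_j\|_{L_q}$ for each $j$, so that
$\|F\|_{L_q(\ell_q)}\lesssim\|G\|_{L_q(\ell_q)}\le\|G\|_{L_q(\ell_2)}$.
\end{proof}

\subsection{Bounding the Square Function}

Since $\mu_k$ has mean zero and is supported in $B(0,AR_k)$, rule (a) gives
\[
 \|P_kg_k\|_{L_p}\lesssim AR_k\rho_k\|f\|_{L_p}\le n^{-1}\|f\|_{L_p}.
\]
Lemma~\ref{lem:multi} with $u_k=g_k$ therefore yields
\[
 \Big\|\sum_kg_k\Big\|_{L_p}\lesssim\|f\|_{L_p}+\|g\|_{L_p(\ell_2)}.
\]
We apply the lemma again, with $u_k=|g_k|^2$ and $q=p/2$. Writing
$Y^2=\|\sum_kP_k|g_k|^2\|_{L_q}$, we obtain
$\|g\|_{L_p(\ell_2)}^2\lesssim Y^2+\|g\|_{L_p(\ell_4)}^2$. By
Lemma~\ref{lem:match},
\[
 \|g\|_{L_p(\ell_2)}\lesssim Y+\|g\|_{L_p(\ell_p)}.
\]
The map $f\mapsto g$ is bounded from $L_2$ to $L_2(\ell_2)$ by
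Lemma~\ref{lem:L2}, and from $L_\infty$ to $L_\infty(\ell_\infty)$ because
$\|K_k\|_{L_1}\lesssim1$. Hence $\|g\|_{L_p(\ell_p)}\lesssim\|f\|_{L_p}$, and
only $Y$ is left.

Let $\E_k$ be the operator of averaging over the dyadic squares of side
$1/\rho_k$, and put $U_k=\E_k|g_k|^2$. With
$\omega_k(z)=\rho_k^2(1+\rho_k|z|)^{-3}$, we have
$|P_k|g_k|^2|\lesssim\omega_k*U_k$. Duality and the boundedness of $\cM$ on
$L_{q'}$ give $Y^2\lesssim\|\sum U_k\|_{L_q}$. We claim that
\begin{equation}\label{eq:carleson}
 \E_j\sum_{k\le j}U_k=\E_j\sum_{k\le j}|g_k|^2\lesssim\cM(|f|^2).
\end{equation}
To see this on a dyadic square $Q$ of side $1/\rho_j$, split $f$ into $f1_{3Q}$
and the rest. Lemma~\ref{lem:L2} and Plancherel's theorem handle the first part.
For the second, (a) gives
$\sum_{k\le j}|K_k*(f1_{(3Q)^c})|\lesssim\inf_Q\cM f$ on $Q$.

We finish with the Garsia--Neveu argument \cite{Ga}. Let $B_j=\sum_{k\ge j}U_k$,
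which is constant on the dyadic squares of side $1/\rho_j$. By convexity and
summation by parts,
\[
 B_1^q\le q\sum_kU_kB_k^{q-1}
 =q\sum_j\big(B_j^{q-1}-B_{j+1}^{q-1}\big)\sum_{k\le j}U_k .
\]
Integrating and using \eqref{eq:carleson}, we find that
$\int B_1^q\lesssim\int B_1^{q-1}\cM(|f|^2)$. Thus
\[
 Y^2\lesssim\|B_1\|_{L_q}\lesssim\|\cM(|f|^2)\|_{L_q}\lesssim\|f\|_{L_p}^2,
\]
and Theorem~\ref{thm:positive} is proved.\qed

\section{Construction of the Curves}\label{sec:curves}

Our curves consist of blocks accumulating at the origin. The $m$-th block has
$n_m$ nearly straight sides, each of relative length about $a_m$. In suitable
coordinates, the $k$-th side has slope either $5k$ or $5k+2^{-k-m}$.

\subsection{The Family of Curves}

\emph{Parameters.} Let $C^{(m)}\ge1$ be an admissible constant in
Theorem~\ref{thm:positive} for $p=m+2$. For $m\ge1$, choose inductively $a_m>0$
and then an integer $n_m$ such that, with $N_m=2^m(1+n_1+\dots+n_{m-1})$,
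\begin{equation}\label{eq:parameters}
 a_m\le\min\Big\{\frac{2^{-m}}{10C^{(m)}},\,N_m^{-m^2}\Big\},\qquad
 n_m\ge a_m^{-2m}.
\end{equation}
When only one block is in play, we write $a=a_m$ and $n=n_m$, and we omit $m$
from the other symbols as well.

For each block we choose rapidly increasing $R_1,\dots,R_n$ with $R_1\ge20$ and
$R_{k+1}>32R_k$. We require that Theorem~\ref{thm:positive} apply with $p=m+2$
and the slopes $5k+2^{-k-m}$, and that Lemma~\ref{lem:L2} apply with the slopes
$5k$. In both cases $A$ is a large absolute multiple of $n/a$. With
$\delta=n^{-2}/100$, we also require that $R_1$ and the ratios $R_{k+1}/R_k$
exceed a large absolute multiple of $n^2a^{-2}\delta^{-1}$.

\emph{The base curve.} Choose a smooth nondecreasing function $w_m$ on
$[R_1/4,2R_n]$, equal to $R_k^{1/2}$ on each $[R_k/4,2R_k]$, such that
\begin{equation}\label{eq:five}
 \int_{R_k}^{R_{k+1}}t^{-3/2}w_m(t)\,dt=5,\qquad1\le k<n .
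\end{equation}
This can be done: the integral is less than $5$ if $w_m$ rises just before
$R_{k+1}/4$, it exceeds $6$ if $w_m$ has finished rising by $R_{k+1}/16$, and we
take a convex combination.

Choose $\tau_m>0$ so that the intervals $I_m=\tau_m[R_1/4,2R_n]$ lie in $(0,1)$
and satisfy $\max I_{m+1}<\frac12\min I_m$. Define $w$ on $I_m$ by
$w(\tau_mt)=e_mw_m(t)$, where $e_m>0$ decreases so fast that
$\max_{I_{m+1}}w<\min_{I_m}w$. Join the pieces by smooth monotone steps whose
shapes do not depend on the $e_m$, and let $w$ be constant to the right of $I_1$.
Let $\gamma_*$ be the odd function with $\gamma_*'(0)=0$ and
$\gamma_*''(t)=t^{-3/2}w(t)$ for $t>0$. Since $w$ is nondecreasing,
\begin{equation}\label{eq:infdoubling}
 \int_0^ts\gamma_*''(s)\,ds\le2t^2\gamma_*''(t).
\end{equation}

On the $m$-th block we use the normalization
\[
 \tilde\gamma(t)=e_m^{-1}\tau_m^{-1/2}\gamma(\tau_mt)-c_mt,
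\]
where $c_m$ is fixed by $\tilde\gamma_*'(R_1)=5$. This is a linear change of
variables in the plane, so it preserves operator norms. We have
$\tilde\gamma_*''(t)=t^{-3/2}w_m(t)$ on the block, and
$\tilde\gamma_*'(R_k)=5k$ by \eqref{eq:five}. On the \emph{window} $t=R_ku$,
$\frac12\le u\le2$, it follows that
\[
 \tilde\gamma_*(t)=5kt-b_k+R_k\psi(u),\qquad\psi(u)=2(\sqrt u-1)^2,
\]
where $b_k=\int_0^{R_k}t\tilde\gamma_*''(t)\,dt\in[R_k,2R_k]$.

\emph{Flattening.} Let $\kappa_k(u)=a^2+(u-1)^2/R_k$. On $[\frac12,2]$, the
function $\psi-\kappa_k$ is strictly convex and lies between $0.29(u-1)^2-a^2$
and $0.7(u-1)^2-a^2$. For $0<\vartheta<a^2/10$, let $\Theta$ be a smooth convex
function with $\Theta(x)=\max\{x,0\}$ for $|x|\ge\vartheta$, and put
\[
 \psi_k=\kappa_k+\Theta(\psi-\kappa_k),\qquad
 J_k=\{u\in[\tfrac12,2]:\ \psi(u)-\kappa_k(u)\le-\vartheta\}.
\]
Since $0\le\Theta'\le1$ and $\Theta''\ge0$, we have $\psi_k''>0$. Also,
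$\psi_k=\kappa_k$ on the interval $J_k$, $\psi_k=\psi$ for $|u-1|\ge2a$, and
\[
 [1-a,1+a]\subset J_k\subset[1-2a,1+2a],\qquad2a\le\int_{J_k}\frac{du}u\le5a .
\]
We take $\vartheta$ so small that the \emph{transition set}
$\{\psi_k\ne\psi\}\setminus J_k$ has measure at most $2^{-m}/n$.

\emph{Tilting.} Fix $\chi\in C_c^\infty((\frac12,2))$ with $\chi(u)=u$ on
$[\frac34,\frac54]$. A curve of our family is specified by integers
$0\le l_m\le n_m$, where $l_m=n_m$ for $m<m_0$ and $m_0$ is large. In the $m$-th
block, put
\[
 \beta_k=0\quad(k\le l_m),\qquad\beta_k=2^{-k-m}\quad(k>l_m).
\]
Define odd functions $\gamma^\flat$ and $\gamma$ to be equal to $\gamma_*$
outside the windows, and on the windows by
\begin{align*}
 \tilde\gamma^\flat(t)&=5kt-b_k+\beta_kR_k\chi(u)+R_k\psi(u),\\
 \tilde\gamma(t)&=5kt-b_k+\beta_kR_k\chi(u)+R_k\psi_k(u).
\end{align*}
We let $\gamma_0$ be the curve $\gamma$ with $l_m=n_m$ for all $m$.

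On $I_m$ and the gap to its left, the $C^m$ norms of $\gamma_*''$,
$(\gamma^\flat)''$, and $\gamma''$ are at most $e_m$ times a number independent
of the $e_j$ and the $l_j$. We let $e_m$ decrease so fast that these norms tend
to zero. All our curves are then well defined and smooth, and they are flat at
the origin.

On the support of $\chi''$ we have $\psi_k=\psi$. Hence
\[
 \frac{\gamma''}{\gamma_0''}=\frac{(\gamma^\flat)''}{\gamma_*''}
 =1+\beta_ku^{3/2}\chi''(u)=1+O(2^{-m})
\]
on the windows of the blocks $m\ge m_0$, and both ratios equal $1$ elsewhere. For
large $m_0$, this shows that $\gamma\in\mathcal C$ and that \eqref{eq:close}
holds. Together with \eqref{eq:infdoubling} and \eqref{eq:CCVWW}, it also shows
that $H_{\gamma^\flat}$ and $M_{\gamma^\flat}$ are bounded on $L_p$ for
$1<p<\infty$.

\subsection{Isolating the Untilted Sides}\label{sec:isolate}

Let $\sigma_k$ and $\nu_k$ be the images of the measure $du/u$ on $J_k$ under the
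maps $u\mapsto(R_ku,\tilde\gamma(R_ku))$ and
$u\mapsto(R_ku,\tilde\gamma^\flat(R_ku))$. Both are supported in a ball of radius
$O(nR_k)$ about the origin. For $u\in J_k$,
\begin{equation}\label{eq:side}
 \tilde\gamma(R_ku)=(5k+\beta_k)R_ku-d_k+(u-1)^2,\qquad
 d_k:=b_k-a^2R_k\in[R_k/2,2R_k].
\end{equation}
Put $\xi_k=\xi+(5k+\beta_k)\eta$. Up to additive constants, the phases of
$\widehat\sigma_k$ and $\widehat\nu_k$ are $R_k\xi_ku+\eta(u-1)^2$ and
$R_k\xi_ku+R_k\eta\psi(u)$. Van der Corput's lemma gives
\begin{equation}\label{eq:vdC}
 |\widehat\sigma_k(\zeta)|\lesssim(|\eta|+R_k|\xi_k|)^{-1/2},\qquad
 |\widehat\nu_k(\zeta)|\lesssim(R_k|\eta|+R_k|\xi_k|)^{-1/2}.
\end{equation}
The second bound remains true if the slope in $\xi_k$ is changed by at most $1$.

For a measure $\sigma$, let $\sigma^\circ$ be $\sigma$ minus its reflection in
the origin. Let $T_m$ and $T_m'$ be the operators that, in the normalized
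coordinates of the $m$-th block, are the convolutions with
\[
 \sum_{k\le l_m}\sigma_k^\circ\qquad\text{and}\qquad
 \sum_{k>l_m}(\sigma_k^\circ-\nu_k^\circ)-\sum_{k\le l_m}\nu_k^\circ .
\]
The transition sets have finite total measure with respect to $dt/t$. On Schwartz
functions we therefore have
\[
 H_\gamma=H_{\gamma^\flat}+\sum_m(T_m+T_m')+(\text{convolution with a finite measure}).
\]

By \eqref{eq:vdC}, the $n$ measures that make up $T'_m$, divided by $20a$, are
adapted to the slopes $5k+2^{-k-m}$. These slopes have the distinct valuations
$-k-m$. For $\alpha(p)\le\alpha(m+2)$, Theorem~\ref{thm:positive} and
\eqref{eq:parameters} give
\[
 \|T_m'\|_{p\to p}\le20a_mC^{(m)}\le2^{1-m}.
\]
Hence $\sum T_m'$ is bounded on every $L_p$, $1<p<\infty$. Likewise, the measures
$\sigma_k^\circ/(10a)$ with $k\le l_m$ are adapted to the slopes $5k$.
Lemma~\ref{lem:L2} and the trivial estimate give
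\begin{equation}\label{eq:Tm}
 \|T_m\|_{2\to2}\le30a_m,\qquad\|T_m\|_{p\to p}\le n_m .
\end{equation}
In particular, $T=\sum T_m$ converges in the operator norm of $L_2$, and
\begin{equation}\label{eq:equiv}
 H_\gamma\text{ is bounded on }L_p\iff T\text{ is bounded on }L_p .
\end{equation}

\subsection{A Lower Bound}\label{sec:lower}

In this subsection $l_m=n_m$, so that every $\beta_k$ vanishes. We first note
that for any real numbers $\theta_1,\dots,\theta_n$ there is
\begin{equation}\label{eq:phases}
 \eta\in[\delta,2\delta]\quad\text{with}\quad
 \|\eta d_k-\theta_k\|_\T\le\delta\quad(1\le k\le n).
\end{equation}
Indeed, every interval of length $2/d_k$ contains an interval of length
$2\delta/d_k$ on which the $k$-th inequality holds. Since $\delta\ge2/d_1$ and
$2\delta/d_k\ge2/d_{k+1}$, these intervals can be nested.

\begin{lem}\label{lem:lower}
If $l_m=n_m$ and $2\le p<\infty$, then
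$\|T_m\|_{p\to p}\ge\frac1{20}a_mn_m^{\alpha(p)}$.
\end{lem}

\begin{proof}
Take the Rudin--Shapiro signs $\epsilon_k$, for which
$P(x)=\sum_{k=1}^n\epsilon_ke^{2\pi ikx}$ satisfies $|P|\le5\sqrt n$ \cite{Ru}.
Choose $\eta$ as in \eqref{eq:phases} with $\theta_k=\epsilon_k/4$, and put
$\zeta_k=(-5k\eta,\eta)$ for $k\in\Z$. For $1\le k\le n$, \eqref{eq:side} gives
\[
 \frac{\epsilon_k}i\,\widehat{\sigma_k^\circ}(\zeta_k)
 =2\epsilon_k\int_{J_k}\sin\big(2\pi\eta(d_k-(u-1)^2)\big)\,\frac{du}u\ge2a .
\]
For $j\ne k$, \eqref{eq:vdC} gives
$|\widehat{\sigma_j^\circ}(\zeta_k)|\lesssim(R_1\delta)^{-1/2}$, so this term is
at most $a/n$. The real continuous multiplier
$\mathfrak m=i^{-1}\sum_j\widehat{\sigma_j^\circ}$ thus satisfies
$\epsilon_k\mathfrak m(\zeta_k)\ge a$ for $1\le k\le n$.

By de Leeuw's restriction theorem \cite{dL}, the sequence
$\{\mathfrak m(\zeta_k)\}_{k\in\Z}$ is a multiplier on $L_p(\T)$ of norm at most
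$\|T_m\|_{p\to p}$. It sends $P$ to a polynomial whose $n$ coefficients are all
at least $a$. That polynomial has real part at least $an/2$ for $|x|\le1/(6n)$,
so its $L_p$ norm is at least $\frac12an(3n)^{-1/p}$. We divide by $5\sqrt n$.
\end{proof}

\subsection{Prescribing the Range}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Either $I=\{\alpha(p)\le\alpha_0\}$ with $0\le\alpha_0<\frac12$, or
$I=\{\alpha(p)<\alpha_0\}$ with $0<\alpha_0\le\frac12$. Put
$\alpha_m=\alpha_0+1/m$ in the first case and $\alpha_m=\alpha_0-1/m$ in the
second. Enlarge $m_0$ so that $1/m\le\alpha_m<\frac12$ for $m\ge m_0$, and define
$q_m>2$ by $\alpha(q_m)=\alpha_m$.

Fix $m\ge m_0$. The operator $T_m$ depends on the sequence $(l_j)$ only through
$l_m$. It vanishes for $l_m=0$. For $l_m=n_m$, Lemma~\ref{lem:lower} and
\eqref{eq:parameters} show that its norm on $L_{q_m}$ is at least
$1/(20a_m)\ge1$. Increasing $l_m$ by one adds a single measure, of total
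variation at most $10a_m\le2^{-m}$. We can therefore choose $l_m$ so that
\begin{equation}\label{eq:tuned}
 2^{-m}\le\|T_m\|_{q_m\to q_m}\le2^{1-m}.
\end{equation}
Let $\gamma$ be the resulting curve.

If $p\in I$, then $\alpha(p)\le\alpha_m$ for large $m$. By \eqref{eq:monotone}
and \eqref{eq:tuned}, $T$ is bounded on $L_p$, and by \eqref{eq:equiv} so is
$H_\gamma$.

Now let $p\notin I$, where we may assume that $p>2$, and suppose that $T$ is
bounded on $L_p$. For large $m$ we have $\alpha(p)\ge\alpha_m+1/m$, and so
\[
 \theta:=\alpha_m/\alpha(p)\le1-2/m .
\]
Consider the tails $T_{\ge j}=\sum_{i\ge j}T_i$. By \eqref{eq:Tm} and
\eqref{eq:parameters}, for large $j$,
\[
 \|T_{\ge j}\|_{2\to2}\lesssim N_j^{-j^2},\qquad
 \|T_{\ge j}\|_{p\to p}\le\|T\|_{p\to p}+\sum_{i<j}n_i\le N_j .
\]
For $j\in\{m,m+1\}$, interpolation yields
\[
 \|T_{\ge j}\|_{q_m\to q_m}\lesssim N_j^{-j^2(1-\theta)+\theta}
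 \le N_j^{1-2m}\le2^{-m^2}.
\]
Since $T_m=T_{\ge m}-T_{\ge m+1}$, this contradicts the lower bound in
\eqref{eq:tuned} for large $m$. By \eqref{eq:equiv}, $H_\gamma$ is unbounded on
$L_p$.
\end{proof}

\subsection{The Maximal Function}

\begin{proof}[Proof of Theorem~\ref{thm:max}]
We begin with the bounded curve. Take $l_m=0$ for $m\ge m_0$. Then $T$ is a
finite sum, so $H_\gamma$ is bounded on every $L_p$, $1<p<\infty$. Let $f\ge0$,
and let $\sigma_{m,k}$ and $\nu_{m,k}$ denote the measures of
Section~\ref{sec:isolate} in the original coordinates. The intervals
$\tau_mR_kJ_k$ are lacunary, and $\nu_{m,k}*f\lesssim M_{\gamma^\flat}f$.
Consequently
\[
 M_\gamma f\lesssim M_{\gamma^\flat}f+\mu*f
 +\sum_{m\ge m_0}\Big(\sum_k|(\sigma_{m,k}-\nu_{m,k})*f|^2\Big)^{1/2},
\]
where the finite measure $\mu$ accounts for the transition sets and for the
blocks $m<m_0$. For every choice of signs, the measures
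$\pm(\sigma_k-\nu_k)/(10a)$ are adapted to the slopes $5k+2^{-k-m}$. By
Theorem~\ref{thm:positive} and Khintchine's inequality, the $m$-th square
function has norm $O(2^{-m})$ on $L_p$ for large $m$. Hence $M_\gamma$ is bounded
on $L_p$.

We turn to $\gamma_0$. By Lemma~\ref{lem:lower}, the lower bound in
\eqref{eq:tuned} holds for it with $\alpha_m=1/m$. Only this half of
\eqref{eq:tuned} was used in the unboundedness argument above, so $H_{\gamma_0}$
is bounded only on $L_2$.

For $M_{\gamma_0}$ we use a periodic test function, as in \cite{Ch,CW}. In the
normalized coordinates of the $m$-th block, $M_{\gamma_0}$ dominates a fixed
multiple of $\sup_k\sigma_k*f$. Choose $\eta$ as in \eqref{eq:phases} with all
$\theta_k=0$. Write $(X,Y)=(5\eta x,\eta y)\in\T^2$, and let $f$ be the indicator
function of
\[
 \{\|X\|_\T\le n^{-2},\ \|Y\|_\T\le3/n\},
\]
a periodic set of density $12n^{-3}$. By \eqref{eq:side}, for $t=R_ku$ with
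$u\in J_k$, the point $(x-t,y-\tilde\gamma_0(t))$ has the coordinates
\[
 X'=X-5\eta R_ku,\qquad Y'=(Y-kX)+kX'+\eta d_k-\eta(u-1)^2 .
\]
Let $A_k=\{\|Y-kX\|_\T\le1/n\}$. If $(X,Y)\in A_k$, then $\|X'\|_\T\le n^{-2}$
implies $\|Y'\|_\T\le3/n$. Since $a\eta R_k\ge1$, it follows that
$\sigma_k*f\gtrsim an^{-2}$ on $A_k$.

The sets $A_k\subset\T^2$ have measure $2/n$ and are pairwise independent. By the
Cauchy--Schwarz inequality, their union has measure at least $2/3$. Truncating
$f$ to large squares, we obtain
\[
 \|M_{\gamma_0}\|_{p\to p}\gtrsim a_mn_m^{3/p-2}.
\]
For $p<3/2$, the right side tends to infinity by \eqref{eq:parameters}.
\end{proof}

\end{document}
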